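# Cut an edge, split a cycle: a short proof of the bijection between permutations and weight zero maxmin trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dugan, Glennon, Gunnells and Steingrímsson proved that permutations of $n$ letters with $k$ descents are in bijection with weight zero maxmin trees on $n+1$ vertices with $k+1$ maxima. We give a short, self-contained proof. Its inductive step deletes one edge of the tree and exchanges two values of a cyclic permutation. The same deletion proves their theorem on complete nonambiguous trees.

## 1. Introduction

A tree on $[n+1]=\{1,\dots,n+1\}$ is a *maxmin tree* if each vertex is either larger than all its neighbours (a *maximum*) or smaller than all of them (a *minimum*). Dugan, Glennon, Gunnells and Steingrímsson [1] defined a weight on these trees, and on the more general tiered trees. We recall it in Section 2.

Their main result is the following [1, Theorem 4.1]. We state it in a form that also identifies the set of maxima. A *descent top* of a permutation $\pi_1\cdots\pi_n$ is a letter $\pi_i$ with $\pi_i>\pi_{i+1}$.

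**Theorem 1.** *For $n\ge1$ there is a bijection from $S_n$ to the weight zero maxmin trees on $[n+1]$ such that the maxima of the tree are $n+1$ and the descent tops of the permutation. In particular, permutations with $k$ descents correspond to trees with $k+1$ maxima.*

Its companion is [1, Theorem 5.4].

**Theorem 2.** *Weight zero fully tiered trees on $[n]$ are in bijection with complete nonambiguous trees with $n-1$ internal vertices.*

### Previous proofs

The simplest earlier proof of Theorem 1 that I know is the original one. It appends $n+1$ to the permutation, cuts the word at its smallest letter, and factors the left part into blocks at its right-to-left maxima. The blocks and the right part are matched recursively with the components left by deleting the smallest vertex of the tree.

The verification is left to the reader in [1]. To complete it, one shows that an unordered family of blocks has exactly one concatenation that factors back into those blocks. One then counts the descents inside and between the blocks.

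Huang and Tang [3] encode the same decomposition by an increasing tree, and rely on [1] for the passage to permutations. The equality of cardinalities also follows by a longer route. One identifies weight with external activity [1, Theorem 2.9], applies Whitney's broken circuit theorem, and uses the work of Ehrenborg and van Willigenburg [4, Theorem 4.2], or of Lazar and Wachs [5], on chromatic polynomials of Ferrers graphs.

Theorem 2 is proved in [1] by erasing a whole column and interlacing the resulting family of trees. Dukes, Selig, Smith and Steingrímsson [6] relate the two kinds of tree through the sandpile model.

### What is new

The new proof regards the permutation as a cycle and uses the single move
$$(\alpha\,a\,\beta\,b)\ \longleftrightarrow\ (\alpha\,a)(\beta\,b),$$
where $a$ is the smallest letter and $b$ the largest. This removes three parts of the original argument.

* **The block factorization.** There are always exactly two pieces, and both are cycles.
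* **The reassembly of blocks.** The move exchanges the successors of $a$ and $b$, so repeating the exchange undoes it.
* **The count of descents.** Every other letter keeps its successor.

The complete proof of Theorem 1, including definitions, is in Sections 2 and 3. It uses no outside result. Section 4 proves Theorem 2 from the same lemma.

Section 5 is not needed for either theorem. It shows that our bijection is the one in [1], so the later constructions in that paper are retained. It also gives a closed formula for the inverse and a short proof of the maximum weight theorem [1, Theorem 6.10].

The ingredients have precedents. Removing one marked branch of a tree is the standard idea behind Kreweras's recurrence for the inversion enumerator [7]. Condition (2) below is that of the D-permutations of [5], with tiers in place of parities. Splitting cycles at their extreme letters occurs in work on bare tableaux [8, 9]. A related rotation of words is used by Agrawal, Choi and Sun [2, Lemma 4.3] to obtain a recurrence for the $q$-Eulerian polynomials. The root decomposition of nonambiguous trees goes back to [10]. The contribution here is to match these splittings directly with the deletion of one edge from a weight zero tree.

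## 2. Cutting an edge

Fix a finite set $V$ of integers and a function $t\colon V\to\mathbb Z$. We call $t(v)$ the *tier* of $v$. A tree on a nonempty set $U\subseteq V$ is *tiered by $t$* if $t(v)<t(u)$ for every edge $vu$ with $v<u$.

Maxmin trees are the trees tiered by a function with values in $\{1,2\}$. On two or more vertices this function is unique, since tier 2 must be the set of maxima. A *fully tiered tree* on $[n]$ is a bijection $t\colon[n]\to[n]$ together with a tree on $[n]$ tiered by $t$.

Let $a$ be the smallest vertex of a tiered tree $T$. For each component $K$ of $T-a$, let $u_K$ be the neighbour of $a$ in $K$. The *weight* of $T$ is defined recursively [1, Definition 2.3] by
$$w(T)=\sum_K\Bigl(w(K)+\#\{x\in K: x<u_K,\ t(x)>t(a)\}\Bigr).\tag{1}$$
A single vertex has weight zero. Let $Z(U)$ be the set of weight zero trees on $U$ tiered by $t$.

Given distinct $a,b\in U$, a *split* is a partition $U=A\sqcup B$ with $a\in A$ and $b\in B$.

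**Lemma 3.** *Let $a=\min U$, and let $b\in U$ satisfy $t(b)>t(a)$. Deleting the first edge of the path from $a$ to $b$ gives a bijection*
$$Z(U)\ \cong\ \bigsqcup_{\text{splits}}Z(A)\times Z(B).$$

*Proof.* Deleting this edge, say $au$, identifies a tiered tree $T$ on $U$ with a split, tiered trees $T_A$ and $T_B$ on its parts, and a vertex $u\in B$ with $t(u)>t(a)$. The components of $T-a$ are $T_B$ and those of $T_A-a$, so (1) gives
$$w(T)=w(T_A)+w(T_B)+\#\{x\in B: x<u,\ t(x)>t(a)\}.$$
All three terms are nonnegative. The last vanishes for exactly one choice of $u$, namely the smallest vertex of $B$ with tier greater than $t(a)$. Such a vertex exists because $b\in B$. ∎

## 3. Proof of Theorem 1

Fix $t\colon[n+1]\to\{1,2\}$. Call $v$ *low* if $t(v)=1$ and *high* if $t(v)=2$. For nonempty $U\subseteq[n+1]$, let $C(U)$ be the set of permutations $\sigma$ of $U$ that consist of a single cycle and satisfy
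$$\sigma(v)\ge v\ \text{ for low } v,\qquad \sigma(v)\le v\ \text{ for high } v.\tag{2}$$
We construct a bijection $C(U)\cong Z(U)$ by induction on $|U|$.

If $|U|=1$, both sets have one element. Otherwise let $a=\min U$ and $b=\max U$. In any tree or cycle on $U$, the letter $a$ has a larger neighbour or successor, and $b$ has a smaller one. So both sets are empty unless $a$ is low and $b$ is high, which we now assume.

Every cycle on $U$ can be written uniquely as $(\alpha\,a\,\beta\,b)$, where $\alpha$ and $\beta$ are possibly empty words. Exchanging the successors of $a$ and $b$,
$$(\alpha\,a\,\beta\,b)\ \longleftrightarrow\ (\alpha\,a)(\beta\,b),$$
is a bijection between cycles on $U$ and pairs of cycles on the parts of a split. Condition (2) holds on the left exactly when it holds on the right: it is automatic at $a$ and $b$, and every other letter keeps its successor. By induction and Lemma 3,
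$$C(U)\ \cong\ \bigsqcup_{\text{splits}}C(A)\times C(B)\ \cong\ \bigsqcup_{\text{splits}}Z(A)\times Z(B)\ \cong\ Z(U).$$

Now take $U=[n+1]$ and let $t$ vary. The map $\pi\mapsto(\pi_1\ \cdots\ \pi_n\ \ n{+}1)$ identifies $S_n$ with the cycles on $U$. This cycle lies in $C(U)$ for exactly one $t$, whose high letters are $n+1$ and the descent tops of $\pi$. A weight zero maxmin tree lies in $Z(U)$ for exactly one $t$, whose high letters are its maxima. The theorem follows. ∎

**Example.** For $\pi=3142$ the high letters are $3,4,5$, and the cycle splits as
$$(3\,1\,4\,2\,5)\ \to\ (3\,1)(4\,2\,5)\ \to\ (3\,1)(4\,2)(5)\ \to\ (3)(1)(4)(2)(5).$$
Each split contributes the edge from its $a$ to the smallest high letter of its $B$. The edges are $14$, then $25$, then $13$ and $24$. The tree is the path $3-1-4-2-5$.

## 4. Proof of Theorem 2

A *nonambiguous tree* [10] is a finite set $D$ of lattice points with two properties.

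* One point, the *root*, lies in both the leftmost column and the top row of $D$.
* Every other point has a point of $D$ to its left in its row or above it in its column, but not both. The nearest such point is its *parent*.

The tree is *complete* if every point has zero or two children. The trees in Theorem 2 are taken up to translation, and their occupied rows and columns are consecutive. During the induction we allow gaps. We number columns from left to right and rows from bottom to top.

The points of $D$ in any one row or column form a path, each being the parent of the next. The last point has at most one child, so in a complete tree it is a leaf. Hence *each occupied row and column of a complete tree contains exactly one leaf*.

A tree as in Theorem 2 has $n$ leaves. When it is placed in $[n]\times[n]$, its leaves are therefore the points $(v,t(v))$ for a unique bijection $t\colon[n]\to[n]$. Fix such a $t$. For nonempty $U\subseteq[n]$, let $N(U)$ be the set of complete nonambiguous trees with leaf set $\{(v,t(v)):v\in U\}$. It suffices to show $N(U)\cong Z(U)$, which we do by induction.

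If $|U|=1$, both sets have one element. Otherwise let $a=\min U$, and let $b$ be the element of $U$ of highest tier. The root of any $D\in N(U)$ is $(a,t(b))$. If $a=b$, both sets are empty: the root would be a leaf, and $a$ could have no neighbour in a tiered tree. So assume $a\ne b$.

Delete the root of $D$. The lower subtree contains the leaf in column $a$, and the right subtree contains the leaf in row $t(b)$. They form a pair in $N(A)\times N(B)$ for some split.

Conversely, take any such pair $(D_A,D_B)$. The two trees share no row or column, because their leaves do not. Add the point $(a,t(b))$. It lies above the root of $D_A$ in the same column, and to the left of the root of $D_B$ in the same row, so it becomes the parent of both. Any other point in that column or row already has a nearer point in the same direction, and is unaffected. The result lies in $N(U)$, and this operation inverts the deletion of the root.

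By induction and Lemma 3,
$$N(U)\ \cong\ \bigsqcup_{\text{splits}}N(A)\times N(B)\ \cong\ \bigsqcup_{\text{splits}}Z(A)\times Z(B)\ \cong\ Z(U).\qquad∎$$

## 5. Complements

### 5.1. The bijection is the original one

The map of [1] is defined on words $\omega$ ending in their largest letter, and is applied to $\pi_1\cdots\pi_n\,(n{+}1)$. A single letter gives a single vertex, which counts as a maximum. Otherwise write $\omega=\alpha\,a\,\beta\,b$, with $a$ the smallest letter. Factor $\alpha=\alpha_1\cdots\alpha_l$ by cutting after each right-to-left maximum of $\alpha$. The *blocks* of $\omega$ are $\alpha_1,\dots,\alpha_l$ and $\beta b$. The tree of $\omega$ is formed by joining $a$ to the smallest maximum in the tree of each block.

Our map takes the trees of $(\alpha\,a)$ and $(\beta\,b)$ and joins $a$ to the smallest maximum of the second. If $l=0$, the first tree is the single vertex $a$. If $l\ge1$, then
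$$(\alpha\,a)=(\alpha_2\cdots\alpha_l\,a\,\alpha_1).\tag{3}$$
The word on the right ends in its largest letter, and its blocks are $\alpha_2,\dots,\alpha_l,\alpha_1$. By induction on the length, the two maps agree.

### 5.2. A closed formula for the inverse

Let $T$ be a weight zero maxmin tree. For an edge $vu$ with $v<u$, let $u^*$ be the largest vertex reachable from $u$ using only vertices greater than $v$.

**Proposition 4.** *The cycle corresponding to $T$ is obtained by applying the transpositions $(v\ u^*)$, one for each edge, in weakly decreasing order of $u^*-v$.*

*Proof.* The edge cut first gives $(a\ b)$, which has the strictly largest difference. Deleting it changes no other $u^*$, because the paths defining $u^*$ avoid $a$. The transpositions coming from $T_A$ commute with those coming from $T_B$. The cycles corresponding to $T$, $T_A$ and $T_B$ satisfy $\sigma=\sigma_A\circ\sigma_B\circ(a\ b)$, so the claim follows by induction. ∎

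### 5.3. The maximum weight of a permutation

For a word $\omega$ ending in its largest letter, put
$$\operatorname{wt}(\omega)=\sum_{\gamma}\bigl(\operatorname{wt}(\gamma)+\operatorname{des}(\gamma)\bigr),$$
where $\gamma$ runs over the blocks of $\omega$ and $\operatorname{des}$ counts descents. A single letter has weight zero. The *weight* of $\pi\in S_n$ is $\operatorname{wt}(\omega)$ for $\omega=\pi_1\cdots\pi_n\,(n{+}1)$; see [1, Definition 6.1].

**Corollary 5** ([1, Theorem 6.10]). *A permutation in $S_n$ with $d$ descents has weight at most $d(n-1-d)$. Equality holds exactly for $1,2,\dots,n-d-1,\ n,n-1,\dots,n-d$.*

*Proof.* Write every cycle with its largest letter last, and let $h(B)$ be the number of high letters in $B$. By (3), the weight of a word is the sum of the weights of its two pieces plus $\operatorname{des}(\beta b)=h(B)-1$. The full recursion performs $n$ splits, so
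$$\operatorname{wt}(\omega)=\Bigl(\sum_{\text{splits performed}}h(B)\Bigr)-n.$$
(An equivalent formula, and the resulting bound, appear in [3].)

There are $(n-d)(d+1)$ pairs $(x,y)$ with $x$ low and $y$ high, and each is separated by exactly one split. Among the pairs separated by a given split, $h(B)$ counts those with $x=a$. Hence
$$\operatorname{wt}(\omega)\le(n-d)(d+1)-n=d(n-1-d),$$
with equality exactly when no split separates a pair with $x\ne a$.

A split meets this condition if $a$ is the only low letter of the cycle being split, or if $A=\{a\}$. These are the only cases. Indeed, any other low letter must lie in $B$ together with $b$, and then all high letters must lie in $B$ too.

Now $A=\{a\}$ means that the word begins with its smallest letter. So equality holds exactly when $\omega$ begins with $1,2,\dots,n-d-1$, after which only one low letter remains. That letter must immediately precede $n+1$, so the rest of $\pi$ is decreasing. ∎
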